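\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\hE}{\hat{\mathbf E}}
\newcommand{\hP}{\hat{\mathbf P}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
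\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\gib}[1]{\langle #1\rangle}

\title{Scaling limit of the KPZ equation with long-range\\ correlations in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the KPZ equation in dimension $d\ge3$ at weak coupling, driven by Gaussian noise whose correlations decay like $|x|^{-\kappa}$ in space, with $\kappa\in(2,d)$, and are merely integrable in time. We show that its large-scale fluctuations solve an additive stochastic heat equation driven by the scaling limit of the same noise, with an effective diffusivity that in general differs from the bare one. Gerolla, Hairer and Li obtained such a limit for noise that is white in time. Our approximation is locally uniform in positive times and comes with a polynomial rate, which also strengthens their theorem in its original setting.
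\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is concerned with the large-scale behaviour of the Kardar--Parisi--Zhang equation \cite{KPZ86}
\begin{equation}\label{KPZ}
\partial_t h=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta\xi
\end{equation}
on $\R^d$, $d\ge3$, when the centred Gaussian noise $\xi$ has slowly decaying correlations.

For short-range noise and small $\beta$, the fluctuations of $h$ converge in law to the Edwards--Wilkinson equation, that is the heat equation with additive white noise \cite{MU18,DGRZ20,CNN22,LZ22}. Building on \cite{GHL23}, Gerolla, Hairer and Li \cite{GHL24} treated noise that is white in time and has a non-integrable spatial covariance of order $|x|^{-\kappa}$, $\kappa\in(2,d)$. They found that the limit is driven by the scaling limit of $\xi$ itself, and that the convergence holds in probability. Their proof uses It\^o integrals and the Clark--Ocone formula throughout, and so depends on whiteness in time. The more recent works \cite{DHL25,CRW26} on long-range noise make the same assumption.

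Noise with memory has been studied by physicists since \cite{MHKZ89}. The rigorous fluctuation results in $d\ge3$ that we know of for such noise require short-range correlations: see \cite{GRZ18,DGRZ21} for the multiplicative heat equation and \cite{MU18} for \eqref{KPZ}. Here we extend the theorem of \cite{GHL24} to noise with long-range correlations in both variables.

\begin{assumption}\label{ass}
The noise is stationary, with covariance
\[
\E[\xi(t,x)\xi(0,0)]=R(t,x)=\delta(t)R_w(x)+R_c(t,x),
\]
where $R_w$ and $R_c$ are smooth covariance functions, either of which may vanish. One has $R(t,-x)=R(t,x)$, and there is $\kappa\in(2,d)$ such that
\begin{equation}\label{decay}
\int_\R\sup_{|y|\ge r}|R(t,y)|\,dt\lesssim(1+r)^{-\kappa},\qquad r\ge0 .
\end{equation}
Here and below, integrals in time include the Dirac mass.
\end{assumption}

The setting of \cite{GHL24} corresponds to $R_c=0$. The assumption also covers $R(t,x)=J(t)R_0(x)$ with $|R_0(x)|\lesssim(1+|x|)^{-\kappa}$ and \emph{any} smooth integrable covariance $J$, as well as covariances bounded by $(1+|t|+|x|^2)^{-1-\kappa/2}$. An example of the second kind, with $d\ge5$ and $\kappa=d-2$, is a symmetric mollification of the field of equilibrium density fluctuations of independent Brownian particles. That field has the heat kernel $P_{|t|}(x)$ as covariance, and its memory survives in the scaling limit.

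Set $\mu=\frac\kappa2-1$. Let $h$ start from $\eps^\mu h_0(\eps x)$ and, for a constant $\gamma$ specified below, put
\[
h_\eps(t,x)=\eps^{-\mu}\bigl(h(t/\eps^2,x/\eps)-\gamma t/\eps^2\bigr),\qquad
\xi^\eps(t,x)=\eps^{-2-\mu}\xi(t/\eps^2,x/\eps).
\]
Then $h_\eps(0)=h_0$ and
\begin{equation}\label{KPZeps}
\partial_th_\eps=\tfrac12\Delta h_\eps+\tfrac12\eps^\mu|\nabla h_\eps|^2-\gamma\eps^{-2-\mu}+\beta\xi^\eps .
\end{equation}
Given a positive definite matrix $a$, we compare $h_\eps$ with the solution to
\begin{equation}\label{EW}
\partial_t\cU^\eps=\tfrac12\nabla\cdot a\nabla\cU^\eps+\beta\xi^\eps,\qquad\cU^\eps(0)=h_0 .
\end{equation}
Our main result follows. The seminorms $\|\cdot\|_{\alpha;E}$ of $\C^\alpha(E)$ are recalled in Section~\ref{sec:holder}.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and let Assumption~\ref{ass} hold. For every $p\ge1$ and $\alpha<1-\frac\kappa2$ there are $\beta_0,\theta>0$ with the following property. For $\beta\le\beta_0$ there exist $\gamma,c\in\R$ and a positive definite matrix $a$, depending only on $\beta$ and $R$, such that
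\[
\Bigl\|\sup_{t\in[T_0,T_1]}\bigl\|h_\eps(t)-\eps^{1-\frac\kappa2}c-\cU^\eps(t)\bigr\|_{\alpha;E}\Bigr\|_{L^p(\Omega)}\lesssim\eps^\theta
\]
as $\eps\to0$, for all bounded measurable $h_0$, all $0<T_0<T_1$ and all compact $E\subset\R^d$.
\end{theorem}

This statement does not require the noise to have a scaling limit. When it has one, we couple the noises as in \cite{GHL24} and define $h_\eps$ by \eqref{KPZeps}.

\begin{definition}
A coupling of the $\xi^\eps$ is \emph{good} if $\xi^\eps(\psi)$ converges in probability to some $\xi^0(\psi)$ for each $\psi\in\C_c^\infty(\R^{d+1})$.
\end{definition}

By Skorokhod's theorem, a good coupling exists whenever the covariances $\eps^{-\kappa-2}R(t/\eps^2,x/\eps)$ converge as distributions.

\begin{theorem}\label{thm:limit}
In the setting of Theorem~\ref{thm:main}, and for any good coupling, $h_\eps-\eps^{1-\frac\kappa2}c$ converges in $L^p(\Omega,\C([T_0,T_1],\C^\alpha(E)))$ to the solution $\cU^0$ of \eqref{EW} driven by $\xi^0$.
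\end{theorem}

The main tool is a homogenisation theorem for the associated polymer. As usual, $h$ denotes the Cole--Hopf solution
\begin{equation}\label{FK}
e^{h(T,x)}=\bE_x\bigl[e^{h(0,X_T)+\beta H_T(X)}\bigr],\qquad H_T(X)=\int_0^T\xi(T-s,X_s)\,ds,
\end{equation}
where $X$ is a Brownian motion started at $x$. Write $u(T,x)=\bE_x[e^{\beta H_T}]$ and $\gib{f}_x=\bE_x[fe^{\beta H_T}]/u(T,x)$.

\begin{theorem}\label{thm:homog}
Let Assumption~\ref{ass} hold. There is $\theta=\theta(\kappa)>0$ such that, for every $\eta>0$ and sufficiently small $\beta$, there exist $\gamma$, $c$ and a positive definite $a$ for which $\gamma=\lim_{T\to\infty}T^{-1}\log\E u(T,0)$ and
\begin{align}
|\E\log u(T,0)-\gamma T-c|&\lesssim T^{-\mu+\eta},\label{mean}\\
\E\bigl|\gib{e^{ik\cdot X_s/\sqrt T}}_0-e^{-s\,k\cdot ak/(2T)}\bigr|&\lesssim T^{-\theta}(1+|k|)^4,\label{qCLT}
\end{align}
uniformly over $T\ge1$, $s\in[0,T]$ and $k\in\R^d$. Moreover, as $\beta\to0$,
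\begin{equation}\label{aexp}
a=\Id+\beta^2\int_0^\infty t^2\,\nabla^2\bigl(P_t*R_c(t,\cdot)\bigr)(0)\,dt+o(\beta^2).
\end{equation}
\end{theorem}

These are the constants of Theorem~\ref{thm:main}. Following \cite{GRZ18,Muk22}, we average over the noise to obtain a self-interacting Brownian motion. Central limit theorems for such path measures were proved in \cite{BS05,Gub06,Muk22} under other hypotheses on the interaction. Under \eqref{decay} the interaction between past and future need not be bounded, and we control it by an induction on the length of the path. A heat kernel bound shows that this interaction is small in every $L^q$. In turn, this near-independence and the sharp Young inequality give back the heat kernel bound.

To pass to $h$ we apply the Gaussian Poincar\'e inequality twice. Second derivatives in the noise were used to prove Gaussianity for KPZ in \cite{DGRZ20}, through the inequality of \cite{Cha09}. Here they show that spatial averages of $h$ lie almost entirely in the first Wiener chaos, which \eqref{qCLT} then identifies.

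\begin{remark}
If $R_c=0$, then $a=\Id$, $\gamma=\frac12\beta^2R_w(0)$, and $c$ is the constant of \cite{GHL24}. Theorem~\ref{thm:limit} thus contains the main theorem of that article, with uniform convergence in time in place of convergence in $L^p([T_0,T_1])$. The rate in Theorem~\ref{thm:main} is an additional conclusion in that case too. For noise with memory the diffusivity is renormalised, as in \cite{GRZ18} and unlike in \cite{GHL24}. For instance, if $R=J(t)R_0(x)$ is non-zero and $J\ge0$, the integral in \eqref{aexp} is negative definite.
\end{remark}

\begin{remark}
Integrability in time cannot be dropped from Theorem~\ref{thm:homog}. Suppose that $R(t,x)\ge J(t)\ge0$ for $|x|\le1$, with $\int J=\infty$. Confining $X$ to the ball of radius $\frac12$ gives
\[
\log\E u(T,0)\ge\frac{\beta^2}2\int_0^T\!\!\int_0^TJ(s-s')\,ds\,ds'-C(1+T),
\]
so that $\gamma=\infty$ for every $\beta>0$. We do not prove that an Edwards--Wilkinson limit with some other centring is then impossible. Nor do we identify the optimal $\beta_0$ or $\theta$. For $\kappa\le2$, strong disorder holds at every $\beta>0$ already for noise that is white in time \cite{Lac11,CRW26}.
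\end{remark}

\subsubsection*{Structure of the article}
Section~\ref{sec:annealed} establishes heat kernel and mixing bounds for the annealed path measure. Theorem~\ref{thm:homog} is proved in Section~\ref{sec:homog}, and Theorems~\ref{thm:main} and~\ref{thm:limit} in Section~\ref{sec:main}.

\section{Analysis of the annealed path measure}\label{sec:annealed}

\subsection{Notations and conventions}

Every estimate is asserted for $\beta$ below a threshold, which may depend on the exponents that appear in it. Implicit constants are uniform over such $\beta$ and over the lengths of the paths. A bound by $T^{b+}$ means a bound by $T^{b+\eta}$ for every $\eta>0$, with threshold and constant depending on $\eta$. We use $\eps^{b-}$ in the same way. We often use that, by interpolation,
\begin{equation}\label{interp}
\|F\|_2\lesssim1\quad\Longrightarrow\quad\|F\|_{1+\eta}\lesssim\|F\|_1^{1-2\eta},\qquad\eta\in(0,\tfrac12).
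\end{equation}

Assumption~\ref{ass} implies that $R$ is even in each variable. The covariance of $H_T$ is therefore
\[
K_T(X,X')=\int_0^T\!\!\int_0^TR(s-s',X_s-X'_{s'})\,ds\,ds'.
\]
With $\bP$ the Wiener measure started at $0$ and $\F_t$ the filtration of the path, define
\[
\hP_T(dX)=\cZ_T^{-1}e^{\frac{\beta^2}2K_T(X,X)}\,\bP(dX),\qquad\cZ_T=\E u(T,0).
\]
This probability measure is invariant under $X\mapsto-X$ and under $X\mapsto X_{T-\cdot}-X_T$.

We \emph{cut} a path of length $S+T$ at time $S$ by setting $X^-_s=X_{S-s}-X_S$ and $X^+_s=X_{S+s}-X_S$. Then
\begin{equation}\label{cut}
\hP_{S+T}=\Gamma\cdot\hP_S\otimes\hP_T,\qquad\Gamma=\frac{e^I}{\hE e^I},\qquad
I=\beta^2\int_0^S\!\!\int_0^TR(s+s',X^+_{s'}-X^-_s)\,ds'\,ds,
\end{equation}
where $\hE$ without subscript is the expectation under the product measure.

Let $J_0(t)=\sup_y|R(t,y)|$ and $J_j(t)=\sup_{|y|\ge2^{j-1}}|R(t,y)|$ for $j\ge1$. Then
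\begin{equation}\label{dyadic}
|R(t,x)|\le\sum_{j\ge0}J_j(t)\1_{|x|\le2^j},\qquad\int J_j\lesssim2^{-\kappa j}.
\end{equation}
A \emph{potential} is a function $U=\sum_{j\ge0}U_j$ of the form
\[
U_j(s,x)=\int_\R J_j(s-s')\1_{|x-z(s')|\le2^j}\,ds',
\]
where $z\colon\R\to\R^d$ is an arbitrary deterministic measurable path. We write $\A=\int U(s,X_s)\,ds$, the integral running over the lifetime of $X$. All estimates are uniform over potentials. If one of the two paths is frozen, then $|K_T|$ and $|I|/\beta^2$ are each bounded by some $\A$ evaluated along the other path. Potentials are uniformly bounded, and for any random vector $Y$,
\begin{equation}\label{conc}
\bE\,U_j(s,Y)\lesssim2^{-\kappa j}\sup_x\bP(|Y-x|\le2^j).
\end{equation}

\subsection{A priori bounds}

The quantity that drives the induction is
\[
\Lambda(T)=\sup_{t\le S\le T}\ \sup_U\ \operatorname*{ess\,sup}\ \hE_S\Bigl[\int_t^SU(s,X_s)\,ds\Bigm|\F_t\Bigr].
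\]
Khasminskii's argument, which consists in ordering the times and conditioning successively, gives
\begin{equation}\label{Khas}
\hE_S\A^n\le n!\,\Lambda(T)^n,\qquad S\le T.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $q\ge2$ be an integer and suppose that $\delta:=20q\beta^2\Lambda(T)\le\frac12$. Consider paths of total length at most $T$.
\begin{enumerate}
\item[(i)] For every value of either piece in \eqref{cut}, the $L^q$ norm of $\Gamma-1$ in the other piece is at most $\delta$. This remains true if the integral $I$ in the numerator of $\Gamma$ is restricted to a subset of times.
\item[(ii)] The marginal of either piece has a density in $[1-\delta,1+\delta]$ with respect to its annealed measure.
\item[(iii)] The density of $\hP_{S_1+\dots+S_m}$ with respect to $\hP_{S_1}\otimes\dots\otimes\hP_{S_m}$ has $L^q$ norm at most $(1+\delta)^m$ in the last $m-1$ pieces, for every value of the first.
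\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Khas}, $\|\A\|_n\le n\Lambda(T)$. With $w=eq\beta^2\Lambda(T)\le\frac18$, it follows that
\[
\|e^{\beta^2\A}-1\|_q\le\sum_{n\ge1}\frac{(nq\beta^2\Lambda(T))^n}{n!}\le2w .
\]
This bounds $e^I-1$ in either piece, and also $\hE e^I-1$. Hence $\|\Gamma-1\|_q\le6w\le\delta$, which gives (i) and (ii). For (iii), the density is $\Gamma_2\cdots\Gamma_m$, where $\Gamma_i$ comes from the cut between the $i$th piece and the union of the earlier ones. Integrate out the pieces from last to first, using (i).
\end{proof}

We also need the following form of the sharp Young inequality \cite{Bec75}, whose use for bounding densities of sums we take from \cite{BC14}. For a probability density $f$ on $\R^d$ and an integer $m\ge2$,
\begin{equation}\label{Young}
\|f^{*m}\|_\infty\le(e/m)^{d/2}\|f\|_{m/(m-1)}^m\le(e/m)^{d/2}\|f\|_2^2 .
\end{equation}
The second inequality is Jensen's.

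\begin{proposition}\label{prop:HK}
One has $\sup_T\Lambda(T)\lesssim1$. Moreover, uniformly over $0\le t\le t+r\le T$ and $\ell\ge1$,
\begin{equation}\label{HK}
\sup_x\hP_T\bigl(|X_{t+r}-X_t-x|\le\ell\bigm|\F_t\bigr)\lesssim(1+r)^{0+}\Bigl(1\wedge\frac\ell{\sqrt{1+r}}\Bigr)^d .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\eta\in(0,\mu/2]$, and integers $q\ge2\vee(d/\eta)$ and $m\ge2$ with $e^{2+d/2}\le m^{\eta/2}$. For $S\le m$ we have $|K_S|\lesssim m$. So we may take $\beta\le1$ small enough that $d\hP_S/d\bP\le2$ for such $S$.

Suppose first that $T$ is such that the constant $\delta$ of Lemma~\ref{lem:cut} is at most $1/m$. Let $f_S$ be the density of $X_S$ under $\hP_S$, and let $N(S)=\|f_S\|_2^2$. For $mS\le T$, cut the path into $m$ equal pieces, and call $\Gamma^{(m)}$ the density in Lemma~\ref{lem:cut}(iii). Then $f_{mS}(x)=\hE[\Gamma^{(m)}\mid X_{mS}=x]\,f_S^{*m}(x)$. Jensen's inequality and \eqref{Young} give
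\[
N(mS)\le\|f_S^{*m}\|_\infty\,\hE\bigl[(\Gamma^{(m)})^2\bigr]\le e^2(e/m)^{d/2}N(S)\le m^{-(d-\eta)/2}N(S).
\]
Since $N\le4$ on $[1,m]$, we obtain $N(S)\lesssim S^{-(d-\eta)/2}$ for $1\le S\le T$.

Now let $r\ge2$ and $t+r\le S\le T$, and cut a path of length $S$ at $t$, $t+r/2$ and $t+r$. Under the product measure, $X_{t+r}-X_t$ is independent of the first piece and has density $f_{r/2}*f_{r/2}\le N(r/2)$. By parts (ii) and (iii) of Lemma~\ref{lem:cut} and H\"older's inequality,
\[
\hP_S\bigl(|X_{t+r}-X_t-x|\le\ell\bigm|\F_t\bigr)\lesssim\bigl(\ell^dr^{-(d-\eta)/2}\bigr)^{1-1/q}\le\ell^dr^{-d/2+\eta}.
\]
This is \eqref{HK} with exponent $\eta$, the case $r<2$ being trivial. Inserting it into \eqref{conc} and summing over $j$, which uses $\kappa<d$, yields
\begin{equation}\label{Udecay}
\hE_S[U(t+r,X_{t+r})\mid\F_t]\lesssim(1+r)^{-\kappa/2+\eta}.
\end{equation}
The right-hand side is integrable because $\eta<\mu$. We have shown that
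\begin{equation}\label{boot}
20q\beta^2\Lambda(T)\le1/m\quad\Longrightarrow\quad\Lambda(T)\le C_0,
\end{equation}
with $C_0$ independent of $T$ and $\beta$.

Finally, the last unit of time of a path interacts with the whole path by at most $\int J_0$. Hence $\hP_{S+1}$ has a density with respect to $\hP_S\otimes\bP$ that is bounded above and below, uniformly in $S$. As potentials are bounded, there is $C_1$ such that $\Lambda(T+1)\le C_1(1+\Lambda(T))$ for all $T\ge0$. Choose $\beta$ so small that $20q\beta^2C_1(1+C_0)\le1/m$. Starting from $\Lambda(0)=0$, induction and \eqref{boot} show that $\Lambda(T)\le C_0$ for every integer $T$. The hypothesis of \eqref{boot} then holds for every $T$, and so do \eqref{HK} and \eqref{Udecay}.
\end{proof}

From now on Lemma~\ref{lem:cut} is available for paths of any length and for any given $q$, with $\delta\lesssim\beta^2$. By \eqref{Khas} we also have $\hE_Te^{q\beta^2\A}\le2$. The next lemma says that two paths interact mostly near their starting points.

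\begin{lemma}\label{lem:tail}
Let $X,X'$ be independent, with laws $\hP_S$ and $\hP_T$. Let $G=\iint R(s\pm s',X_s-X'_{s'})\,ds\,ds'$, and let $G_\ell$ be the same integral restricted either to $s\le\ell$ or to $s\vee s'\le\ell$. Then, for $\ell\ge\frac12$,
\[
\hE|G-G_\ell|\lesssim\ell^{-\mu+},\qquad\hE\bigl|e^{\beta^2G}-e^{\beta^2G_\ell}\bigr|\lesssim\beta^2\ell^{-\mu+}.
\]
\end{lemma}

\begin{proof}
Given $X'$, the contribution of $s>\ell$ is at most $\int_\ell^SU(s,X_s)\,ds$ for some potential. By \eqref{Udecay}, its mean is $O(\ell^{-\mu+})$. The contribution of $s'>\ell$ is treated symmetrically. The second difference is at most $\beta^2|G-G_\ell|e^{\beta^2\A}$, so the second bound follows from H\"older's inequality, \eqref{interp} and \eqref{Khas}.
\end{proof}

\begin{lemma}\label{lem:mom}
For every $n\ge1$, one has $\|X_{t+r}-X_t\|_{L^n(\hP_T)}\lesssim(1+r)^{\frac12+}$.
\end{lemma}

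\begin{proof}
By Lemma~\ref{lem:cut}(ii), it suffices to take $t=0$ and $r=T$. Let $\sigma(S)=\sup_{n\ge1}n^{-1/2}\|X_S\|_{L^n(\hP_S)}$. A sum of $m$ independent copies of the symmetric variable $X_S$ has $L^{2n}$ norm at most $C\sqrt{mn}\,\sigma(S)$, where $C$ depends only on $d$. If $\delta\le1/m$, Cauchy--Schwarz and Lemma~\ref{lem:cut}(iii) therefore give $\sigma(mS)\le eC\sqrt m\,\sigma(S)$. Choose $m$ with $eC\le m^\eta$ and iterate, starting from $\sigma(S)\lesssim1$ for $S\le m$.
\end{proof}

\subsection{Mixing}

Define
\[
\Psi(\ell)=\sup\bigl|\hE_{S+T}[fg]-\hE_Sf\,\hE_{S+T}g\bigr|.
\]
The supremum runs over all $S\ge\ell$ and $T\ge0$, all functions $f$ of the increments in $[0,S-\ell]$, and all functions $g$ of the increments in $[S,S+T]$, with $|f|,|g|\le1$.

Taking $g=1$, we see that the laws of the path on $[0,S-\ell]$ under $\hP_S$ and $\hP_{S+T}$ are $\Psi(\ell)$-close in total variation. Consequently, the covariance of $f$ and $g$ under $\hP_{S+T}$ is at most $2\Psi(\ell)$. If $g$ only involves the increments in $[S+\ell,S+T]$, time reversal gives in addition
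\begin{equation}\label{decouple}
\bigl|\hE[(\Gamma-1)fg]\bigr|\le2\Psi(\ell).
\end{equation}

\begin{proposition}\label{prop:mix}
One has $\Psi(\ell)\lesssim\beta^2(1+\ell)^{-\mu+}$.
\end{proposition}

\begin{proof}
With $\bar f=f-\hE_Sf$, the quantity to be estimated is $\hE[\bar fg\Gamma]=\hE[\bar fg(\Gamma-1)]$. In particular $\Psi\lesssim\beta^2$.

For $\ell\ge1$, define $\Gamma'$ by restricting the integral $I$ in the numerator of $\Gamma$ to $s\le\ell/2$. Lemma~\ref{lem:tail} gives $\hE|\Gamma-\Gamma'|\lesssim\beta^2\ell^{-\mu+}$. Integrating $g(\Gamma'-1)$ over $X^+$ produces a function $G$ of the increments in $[S-\ell/2,S]$, and $|G|\lesssim\beta^2$ by Lemma~\ref{lem:cut}(i). Thus $|\hE_S[\bar fG]|\lesssim\beta^2\Psi(\ell/2)$, and
\[
\Psi(\ell)\le C\beta^2\Psi(\ell/2)+C\beta^2\ell^{-\mu+\eta}.
\]
The claim follows by iteration once $2^\mu C\beta^2\le\frac12$.
\end{proof}

\section{The main homogenisation theorem}\label{sec:homog}

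We first prove the annealed version of Theorem~\ref{thm:homog}.

\begin{proposition}\label{prop:ann}
There exist $\gamma,b\in\R$ and a positive definite matrix $a$ satisfying \eqref{aexp} such that, with $\theta_0=(1\wedge\mu)/8$, for $T\ge1$ and $s\le T$,
\begin{align}
|\log\cZ_T-\gamma T+b|&\lesssim T^{-\mu+},\label{annZ}\\
\bigl|\hE_Te^{ik\cdot X_s/\sqrt T}-e^{-s\,k\cdot ak/(2T)}\bigr|&\lesssim T^{-\theta_0/4}(1+|k|)^4.\label{annCLT}
\end{align}
\end{proposition}

\begin{proof}
\emph{The growth rate.} By \eqref{cut}, the function
\[
b(S,T)=\log\cZ_{S+T}-\log\cZ_S-\log\cZ_T=\log\hE e^I
\]
is bounded. Hence $\gamma=\lim T^{-1}\log\cZ_T$ exists by Fekete's lemma.

Let $S,T\ge\ell\ge1$. By Lemma~\ref{lem:tail}, restricting $I$ to $s\vee s'\le\ell/2$ changes $\hE e^I$ by $O(\ell^{-\mu+})$. The laws of $(X^-,X^+)$ on $[0,\ell/2]$ under $\hP_S\otimes\hP_T$ and $\hP_\ell\otimes\hP_\ell$ are $2\Psi(\ell/2)$-close in total variation. Under both of them, the restricted exponential is bounded in any given $L^q$. H\"older's inequality then gives $|b(S,T)-b(\ell,\ell)|\lesssim\ell^{-\mu+}$. So $b(T,T)$ converges to some $b$ at rate $T^{-\mu+}$, and \eqref{annZ} follows from the telescopic identity
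\[
\gamma T=\log\cZ_T+\sum_{n\ge0}2^{-n-1}b(2^nT,2^nT).
\]

\emph{The diffusivity.} Let $v_T=\hE_T[X_T^{\otimes2}]$. Since the two pieces in \eqref{cut} are centred and independent under the product measure,
\[
v_{S+T}-v_S-v_T=\hE\bigl[(\Gamma-1)(X_T^+-X_S^-)^{\otimes2}\bigr].
\]
Put $L=S+T\ge1$ and $\ell=\sqrt L$. Replace $X_T^+$ by $X^+_T-X^+_{\ell\wedge T}$, set to zero if its norm exceeds $L^{1/2+\theta_0}$, and do the same with $X_S^-$. By Lemma~\ref{lem:mom} and $\|\Gamma-1\|_2\lesssim\beta^2$, this causes an error $O(\beta^2L^{3/4+})$. The new square is a finite sum of products $fg$, each of size $O(L^{1+2\theta_0})$, to which \eqref{decouple} applies. Therefore
\begin{equation}\label{vadd}
|v_{S+T}-v_S-v_T|\lesssim\beta^2L^{3/4+}+\beta^2L^{1+2\theta_0-\mu/2+}\lesssim\beta^2L^{1-\theta_0}.
\end{equation}
It follows that $\lim_n2^{-n}v_{2^nT}$ exists for every $T>0$. By \eqref{vadd}, this limit is additive in $T$ and bounded on $[1,2]$, so it equals $aT$ for some matrix $a$. Moreover,
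\begin{equation}\label{va}
|v_T-aT|\lesssim\beta^2T^{1-\theta_0},\qquad T\ge1.
\end{equation}

For fixed $T$, expanding $\hP_T$ in $\beta^2$ and integrating by parts twice under $\bP$ gives
\[
v_T=T\,\Id+\beta^2\int_0^T(T-t)\,t^2\,\nabla^2\bigl(P_t*R_c(t,\cdot)\bigr)(0)\,dt+O_T(\beta^4).
\]
By \eqref{dyadic} and $|\nabla^2P_t|\lesssim t^{-1}P_{2t}$, the integrand in \eqref{aexp} is bounded by a multiple of $\sum_j4^jJ_j(t)$, which is integrable. Letting $\beta\to0$ and then $T\to\infty$ in \eqref{va} proves \eqref{aexp}. In particular, $a$ is positive definite for small $\beta$.

\emph{The central limit theorem.} Fix $T$ and $k$, and let $\varphi_s=\hE_se^{ik\cdot X_s/\sqrt T}$. Discard the increments within distance $\ell=\sqrt T$ of a cut, using Lemma~\ref{lem:mom}, and apply \eqref{decouple}. For $s+s'\le T$, this shows that
\[
\bigl|\hE_Te^{ik\cdot X_s/\sqrt T}-\varphi_s\bigr|+|\varphi_{s+s'}-\varphi_s\varphi_{s'}|\lesssim\ell^{-\mu+}+|k|T^{-1/2}\ell^{1/2+}\lesssim(1+|k|)T^{-\theta_0}.
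\]
With $m=\lceil T^{\theta_0/2}\rceil$, we deduce that $|\varphi_s-\varphi_{s/m}^m|\lesssim(1+|k|)T^{-\theta_0/2}$. By symmetry, a Taylor expansion, Lemma~\ref{lem:mom} and \eqref{va},
\[
m\bigl|\varphi_{s/m}-e^{-s\,k\cdot ak/(2mT)}\bigr|\lesssim(1+|k|)^4\bigl((T/m)^{-\theta_0}+T^{0+}m^{-1}\bigr).
\]
Since $|z^m-w^m|\le m|z-w|$ on the unit disc, \eqref{annCLT} follows.
\end{proof}

We now reintroduce the noise. Let $\nu_x$ be the law of $x+X$ under $\hP_T$, and set
\[
\bar K(X,X')=\sum_{j\ge0}\int_0^T\!\!\int_0^TJ_j(s-s')\1_{|X_s-X'_{s'}|\le2^j}\,ds\,ds'.
\]
For a centred Gaussian field $G$ on paths with covariance $Q$, define
\[
M_x(dX)=e^{\beta G(X)-\frac{\beta^2}2Q(X,X)}\nu_x(dX),\qquad W_x=M_x(1).
\]
We write $\gib\cdot_x$ for integration against $M_x/W_x$, and $\gib\cdot_{x,x'}$ for integration against the product of two such measures. For $G=H_T$ this agrees with our earlier notation, and $u(T,x)=\cZ_TW_x$.

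\begin{lemma}\label{lem:dom}
Suppose that $|Q|\le\bar K$. For all $p\ge1$ and $\eta>0$, uniformly over $T$, $x$ and $x'$, and over deterministic functions $F$ of two paths,
\[
\|W_x\|_p+\|W_x^{-1}\|_p\lesssim1,\qquad\bigl\|\gib{|F|}_{x,x'}\bigr\|_p\lesssim\|F\|_{L^{1+\eta}(\nu_x\otimes\nu_{x'})}.
\]
\end{lemma}

\begin{proof}
For an integer $n$, the $n$th moment of $(M_x\otimes M_{x'})(|F|)$ is
\[
\int\prod_{i=1}^n|F(X^{2i-1},X^{2i})|\,\exp\Bigl(\beta^2\sum_{i<j\le2n}Q(X^i,X^j)\Bigr)\,d(\nu_x\otimes\nu_{x'})^{\otimes n}.
\]
Given one of its two paths, each $Q(X^i,X^j)$ is bounded by some $\A$. By H\"older's inequality and \eqref{Khas}, the moment is therefore $O(\|F\|_{1+\eta}^n)$. The same computation bounds the positive moments of $W_x$, so only the negative moments remain.

Borell's reverse hypercontractive inequality \cite{Bor82} states that the Ornstein--Uhlenbeck operator $T_\rho$ with correlation $\rho$ satisfies $\|T_\rho V\|_r\ge\|V\|_s$ whenever $V\ge0$, $r<s<1$ and $\rho^2\le(1-s)/(1-r)$. Take $\rho^2=1/(2+2p)$, and define $V$ like $W_x$, with $G$ replaced by $G/\rho$ and $\nu_x$ unchanged. Then $W_x=T_\rho V$, $\E V=1$ and $\E V^2\lesssim1$. H\"older's inequality gives $\|V\|_{1/2}\ge1/\E V^2$. Hence $\|W_x^{-1}\|_p\le\E V^2\lesssim1$.
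\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homog}]
Write $W^T$ for $W_0$ with length $T$ and $G=H_T$. Let $T\le T'\le2T$, and define $\tilde W^{T'}$ like $W^{T'}$, but with an independent field $\tilde H$ of covariance $K_{T/2}$, the same for all $T'$. Consider the interpolation $G=\sqrt\vartheta H_{T'}+\sqrt{1-\vartheta}\tilde H$. Gaussian integration by parts gives
\[
\frac d{d\vartheta}\E\log W_0=-\frac{\beta^2}2\E\gib{K_{T'}-K_{T/2}}_{0,0}.
\]
This is $O(T^{-\mu+})$ by Lemmas~\ref{lem:dom} and~\ref{lem:tail} and by \eqref{interp}. Thus $|\E\log W^{T'}-\E\log\tilde W^{T'}|\lesssim T^{-\mu+}$.

On $\F_{T/2}$, the measure $\hP_{T'}$ has a density $\varrho\in[\frac12,2]$ with respect to $\hP_T$, and $\hE_T|\varrho-1|\le\Psi(T/2)$. Since $\tilde W^{T'}/\tilde W^T=\gib\varrho_0$ for the field $\tilde H$, Lemma~\ref{lem:dom} gives
\[
\E|\log\tilde W^{T'}-\log\tilde W^T|\lesssim\E\gib{|\varrho-1|}_0\lesssim T^{-\mu+}.
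\]
So $\E\log W^T$ converges at rate $T^{-\mu+}$. Together with \eqref{annZ}, this proves \eqref{mean}.

For \eqref{qCLT}, let $\ell=\sqrt T$ and $f=e^{ik\cdot(X_s-X_{s\wedge\ell})/\sqrt T}$. By Lemmas~\ref{lem:mom} and~\ref{lem:dom}, replacing $e^{ik\cdot X_s/\sqrt T}$ by $f$ costs $O(|k|T^{-1/4+})$ in both the annealed and the quenched average. With $\bar f=f-\hE_Tf$, we have $\E|\gib{\bar f}_0|\lesssim\|M_0(\bar f)\|_2$, and
\[
\E|M_0(\bar f)|^2=\hE_T^{\otimes2}\bigl[\bar f(X)\overline{\bar f(X')}\,e^{\beta^2K_T(X,X')}\bigr].
\]
By Lemma~\ref{lem:tail} and the $L^2$ bound on the exponential, we may replace $e^{\beta^2K_T}$ by $\ell^{\mu/2}\wedge e^{\beta^2K_{\ell/2}}$ at a cost $O(\ell^{-\mu/2})$. Given $X'$, the covariance of this variable with $\bar f(X)$ is $O(\ell^{\mu/2}\Psi(\ell/2))$. Hence $\E|\gib{\bar f}_0|\lesssim\ell^{-\mu/4+}$, and \eqref{qCLT} follows from \eqref{annCLT}.
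\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Main convergence result}

Let $\cH$ be the Hilbert space of the noise and $D$ the Malliavin derivative. We use the Gaussian Poincar\'e inequality \cite{Pis86}: for $p\ge2$ and $F$ with values in a Hilbert space,
\begin{equation}\label{Poinc}
\|F-\E F\|_p\le C_p\bigl\|\,\|DF\|_{\mathrm{HS}}\bigr\|_p .
\end{equation}
Set $\omega=\mu\wedge\frac{d-\kappa}2>0$. The next proposition shows that the higher chaoses are smaller than the first by a factor $\ell^{-\omega}$ at scale $\ell$.

\begin{proposition}\label{prop:chaos}
Let $1\le\ell\le T$, let $g$ be a probability density with $\|g\|_\infty\lesssim\ell^{-d}$, and let $f\colon\R^d\to[-1,1]$ be measurable. Set
\[
F=\int g(x)\log u(T,x)\,dx,\qquad F_f=\int g(x)\gib{f(X_T)}_x\,dx .
\]
Then, for every $p\ge2$,
\begin{align}
\|F-\E F\|_p+\|F_f-\E F_f\|_p&\lesssim T^{0+}\ell^{-\mu},\label{first}\\
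\|F-\E F-\xi(\E DF)\|_p&\lesssim T^{0+}\ell^{-\mu-\omega}.\label{second}
\end{align}
\end{proposition}

\begin{proof}
Write $H_T(X)=\xi(Y(X))$, so that $Y$ is bounded in $\cH$ and $(Y(X),Y(X'))_\cH=K_T(X,X')$. Then
\[
D\log u(T,x)=\beta\gib Y_x,\qquad D^2\log u(T,x)=\beta^2\gib{(Y-\gib Y_x)^{\otimes2}}_x,
\]
and $D\gib f_x=\beta\gib{(f-\gib f_x)Y}_x$. The inner product of the second derivatives at $x$ and $x'$ equals $\beta^4\gib{\tilde K^2}_{x,x'}$, where $\tilde K$ is $K_T$ centred in each variable. Centring is an orthogonal projection, so this is at most $\beta^4\gib{K_T^2}_{x,x'}$. Therefore
\begin{align*}
\|DF\|^2+\|DF_f\|^2&\lesssim\iint g(x)g(x')\gib{\bar K}_{x,x'}\,dx\,dx',\\
\|D^2F\|^2_{\mathrm{HS}}&\lesssim\iint g(x)g(x')\gib{\bar K^2}_{x,x'}\,dx\,dx'.
\end{align*}
We apply \eqref{Poinc} once for \eqref{first}. For \eqref{second} we apply it twice, noting that the derivative of $F-\xi(\E DF)$ is $DF-\E DF$. Let $\nu=\int g(x)\nu_x\,dx$. By Minkowski's inequality, Lemma~\ref{lem:dom}, \eqref{interp} and Jensen's inequality, it is enough to prove that
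\begin{equation}\label{overlap}
\nu^{\otimes2}(\bar K)\lesssim T^{0+}\ell^{-2\mu},\qquad\nu^{\otimes2}(\bar K^2)\lesssim T^{0+}\ell^{-2\mu-2\omega}.
\end{equation}

Freeze $X'$. Then $\bar K\le\sum_j\A_j$, where $\A_j=\int_0^TU_j(s,X_s)\,ds$ for some potential. By \eqref{HK} and the bound on $g$, the $\nu$-probability that $X_s$ lies in a given ball of radius $2^j$ is at most a multiple of $T^{0+}\bigl(1\wedge2^{jd}(\ell^2+s)^{-d/2}\bigr)$. Using \eqref{conc} and integrating in $s$, we find
\[
\nu(\A_j)\lesssim T^{0+}2^{-2\mu j}\bigl(1\wedge(2^j/\ell)\bigr)^{d-2}.
\]
Since $2\mu<d-2$, summing over $j$ gives the first bound in \eqref{overlap}.

In the same way, $\nu\bigl(\int_t^TU_j(s,X_s)\,ds\mid\F_t\bigr)\lesssim T^{0+}2^{-2\mu j}$. Ordering the two times in $\A_j^2$ thus gives $\nu(\A_j^2)\lesssim T^{0+}2^{-2\mu j}\nu(\A_j)$. Hence
\[
\sum_j\nu(\A_j^2)^{1/2}\lesssim T^{0+}\sum_j2^{-2\mu j}\bigl(1\wedge(2^j/\ell)\bigr)^{(d-2)/2}\lesssim T^{0+}\ell^{-(2\mu\wedge\frac{d-2}2)},
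\]
where a possible factor $\log\ell$ has been absorbed into $T^{0+}$. The last exponent equals $-\mu-\omega$, which proves the second bound.
\end{proof}

The Gaussian terms are controlled by the following estimate, in which norms are taken in space.

\begin{lemma}\label{lem:var}
Uniformly over $\eps\in(0,1]$,
\[
\E\,\xi^\eps(\phi)^2\lesssim\int_\R\|\phi(s)\|_1^{2-2\kappa/d}\|\phi(s)\|_2^{2\kappa/d}\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{dyadic}, the covariance of $\xi^\eps$ is bounded in absolute value by $\sum_jJ_j^\eps(t)e^{-|x|^2/r_j^2}$, where $r_j=\eps2^j$ and $\int J_j^\eps\lesssim r_j^{-\kappa}$. The Gaussian kernel is positive definite. Cauchy--Schwarz for this kernel, followed by Young's inequality in time and in space, bounds the variance by a multiple of
\[
\int_\R\sum_jr_j^{-\kappa}\min\bigl(\|\phi(s)\|_1^2,\,r_j^d\|\phi(s)\|_2^2\bigr)\,ds .
\]
Since $0<\kappa<d$, the sum is bounded by a multiple of the value of the summand at the radius where the two terms in the minimum agree.
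\end{proof}

Fix a smooth even probability density $\chi$ supported in the ball of radius $\frac14$, and write $\chi_y^\lambda=\lambda^{-d}\chi((\cdot-y)/\lambda)$. We denote by $\zeta(g)$ the pairing of a distribution with a test function. With $P^a_t$ the centred Gaussian law of covariance $ta$, we have
\begin{equation}\label{Ueps}
\cU^\eps(t)(g)=h_0(g*P_t^a)+\beta\xi^\eps(\phi_{t,g}),\qquad\phi_{t,g}(s)=\1_{[0,t]}(s)\,g*P^a_{t-s}.
\end{equation}
For $g=\chi_y^\lambda$ and $\lambda\le1$, one has $\|\phi_{t,g}(s)\|_2^2\lesssim(\lambda^2+t-s)^{-d/2}$. Lemma~\ref{lem:var} then gives
\begin{equation}\label{Ubound}
\|\cU^\eps(t)(\chi_y^\lambda)\|_p\lesssim\lambda^{-\mu}.
\end{equation}
The same bound holds with $\chi$ replaced by any of its derivatives.

\begin{proposition}\label{prop:fixed}
Let $\zeta_\eps=h_\eps-\eps^{-\mu}c-\cU^\eps$. For every $\alpha'<-\mu$ there is $\theta'>0$ such that, for every $p\ge2$,
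\[
\|\zeta_\eps(t)(\chi_y^\lambda)\|_p\lesssim\eps^{\theta'}\lambda^{\alpha'},
\]
uniformly over $t\in[T_0,T_1]$, $y\in\R^d$, $\lambda\in(0,1]$ and small $\eps$.
\end{proposition}

\begin{proof}
Let $T=t/\eps^2$ and $g=\chi_y^\lambda$. Write $\bar h_\eps$ for the solution with $h_0=0$, and set $\Theta(x)=\gib{h_0(\eps X_T)}_{x/\eps}$. By \eqref{FK},
\begin{equation}\label{split}
h_\eps(t,x)=\bar h_\eps(t,x)+\eps^{-\mu}\log\gib{e^{\eps^\mu h_0(\eps X_T)}}_{x/\eps}=\bar h_\eps(t,x)+\Theta(x)+O(\eps^\mu),
\end{equation}
where the error is bounded deterministically. By \eqref{mean},
\begin{equation}\label{meaneps}
|\E\bar h_\eps(t,x)-\eps^{-\mu}c|\lesssim\eps^{\mu-}.
\end{equation}
Lemma~\ref{lem:dom} and \eqref{annZ} give the pointwise bound $\|h_\eps(t,x)\|_p\lesssim\eps^{-\mu}$, which we use when $\lambda\le\eps$. When $\lambda\ge\eps$, we use \eqref{first} with $\ell=\lambda/\eps$. Together with \eqref{Ubound}, these show that
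\begin{equation}\label{rough}
\|\zeta_\eps(t)(g)\|_p\lesssim\eps^{0-}\lambda^{-\mu},\qquad\lambda\in(0,1].
\end{equation}

We improve on this for $\lambda\ge\eps$. For $s\le t$, let $\pi_s$ be the law of $\eps X_{s/\eps^2}$ under $\E\gib\cdot_0$. By stationarity of the noise, $\E\Theta(g)=h_0(g*\pi_t)$, and the projection of $\bar h_\eps(t)(g)$ onto the first chaos is $\beta\xi^\eps(\tilde\phi)$, with $\tilde\phi(s)=\1_{[0,t]}(s)\,g*\pi_{t-s}$. Proposition~\ref{prop:chaos} and \eqref{meaneps} give
\begin{align*}
\|\bar h_\eps(t)(g)-\eps^{-\mu}c-\beta\xi^\eps(\tilde\phi)\|_p&\lesssim\eps^{\omega-}\lambda^{-\mu-\omega},\\
\|\Theta(g)-h_0(g*\pi_t)\|_p&\lesssim\eps^{\mu-}\lambda^{-\mu}.
\end{align*}
In view of \eqref{Ueps} and \eqref{split}, it remains to replace $\pi_s$ by $P^a_s$. With $\theta$ as in \eqref{qCLT}, Plancherel's identity gives
\[
\|g*(\pi_s-P^a_s)\|_2\lesssim\eps^{2\theta}\lambda^{-4-d/2}.
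\]
Since the $L^1$ norm of this function is at most $2$, Lemma~\ref{lem:var} yields
\[
\|\xi^\eps(\tilde\phi-\phi_{t,g})\|_p\lesssim(\eps^{2\theta}\lambda^{-4-d/2})^{\kappa/d}.
\]
By Lemmas~\ref{lem:mom} and~\ref{lem:dom}, the first absolute moment of $\pi_s$ is $O(\eps^{0-})$. We use Cauchy--Schwarz inside the ball of radius $\eps^{-2\theta/d}$ around $y$, and Markov's inequality outside it, to obtain
\[
\|g*(\pi_t-P^a_t)\|_1\lesssim\eps^{\theta/d}\lambda^{-4-d/2}.
\]
This controls the term containing $h_0$. Altogether there are $\theta_1\in(0,1)$ and $C_1\ge1$, depending only on $d$ and $\kappa$, such that
\begin{equation}\label{fine}
\|\zeta_\eps(t)(g)\|_p\lesssim\eps^{\theta_1}\lambda^{-C_1},\qquad\lambda\in[\eps,1].
\end{equation}

Let $\tau=\theta_1/(2C_1)$. For $\lambda\ge\eps^\tau$, the bound \eqref{fine} is at most $\eps^{\theta_1/2}$. For $\lambda\le\eps^\tau$, the bound \eqref{rough} is at most $\eps^{\tau(|\alpha'|-\mu)-}\lambda^{\alpha'}$. The claim follows with $\theta'=\frac12\min\{\theta_1,\tau(|\alpha'|-\mu)\}$.
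\end{proof}

\subsection{Convergence in H\"older spaces}\label{sec:holder}

For $\alpha<0$, we set $\|\zeta\|_{\alpha;E}=\sup\lambda^{-\alpha}|\zeta(g_x^\lambda)|$. The supremum runs over $x\in E$, $\lambda\in(0,1]$, and test functions $g$ supported in the unit ball with $\C^r$ norm at most one, where $r$ is the smallest integer larger than $-\alpha$.

By \cite[Theorem~12.4]{CZ20}, for any fixed test function $\varphi$ of integral one, this seminorm is bounded by a multiple of $\sup_{n\ge0}\sup_x2^{n\alpha}|\zeta(\varphi_x^{2^{-n}})|$, with $x$ ranging over a bounded neighbourhood of $E$. We take $\varphi=\chi*\chi$ and apply H\"older's inequality to the convolution. For a slightly larger bounded set $E'$, this gives
\begin{equation}\label{Besov}
\|\zeta\|_{\alpha;E}^p\lesssim\sum_{n\ge0}2^{n(\alpha p+d)}\int_{E'}\bigl|\zeta(\chi_y^{2^{-n}})\bigr|^p\,dy .
\end{equation}

The sign of the nonlinearity lets us place the supremum over time inside the norm.

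\begin{lemma}\label{lem:sup}
In the setting of Proposition~\ref{prop:fixed}, and with $\theta'\le1$,
\[
\Bigl\|\sup_{t\in[T_0,T_1]}|\zeta_\eps(t)(\chi_y^\lambda)|\Bigr\|_p\lesssim(\eps\lambda)^{-(3+\mu)/p}\eps^{\theta'}\lambda^{\alpha'}.
\]
\end{lemma}

\begin{proof}
Let $g=\chi_y^\lambda$, which is non-negative. The noise cancels in the difference of \eqref{KPZeps} and \eqref{EW}. Dropping the term $|\nabla h_\eps|^2$, we obtain $\partial_t\zeta_\eps(t)(g)\ge-e(t)$, where
\[
e(t)=\tfrac12|h_\eps(t)(\Delta g)|+\tfrac12|\cU^\eps(t)(\nabla\cdot a\nabla g)|+|\gamma|\eps^{-2-\mu}.
\]
The pointwise bound on $h_\eps$ and \eqref{Ubound} show that $\|e(t)\|_p\lesssim(\eps\lambda)^{-2-\mu}$. On any interval $[t_1,t_2]$, the one-sided bound on the derivative gives
\[
\sup_{t\in[t_1,t_2]}|\zeta_\eps(t)(g)|\le|\zeta_\eps(t_1)(g)|+|\zeta_\eps(t_2)(g)|+\int_{t_1}^{t_2}e(t)\,dt .
\]
Partition $[T_0,T_1]$ into $O((\eps\lambda)^{-3-\mu})$ intervals of length at most $(\eps\lambda)^{3+\mu}$. On each of them, Proposition~\ref{prop:fixed} bounds the $L^p$ norm of the right-hand side by a multiple of $\eps^{\theta'}\lambda^{\alpha'}$. Summing the $p$th powers concludes the proof.
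\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha'\in(\alpha,-\mu)$ and the corresponding $\theta'$. We may increase $p$, so we assume that $p(\alpha'-\alpha)>d+3+\mu$ and $(3+\mu)/p\le\theta'/2$. Choose $\beta_0$ such that Lemma~\ref{lem:sup} holds with these exponents. Then \eqref{Besov} gives
\[
\E\sup_{t\in[T_0,T_1]}\|\zeta_\eps(t)\|_{\alpha;E}^p\lesssim\eps^{p\theta'/2}\sum_{n\ge0}2^{n(d+3+\mu-p(\alpha'-\alpha))}\lesssim\eps^{p\theta'/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Theorem~\ref{thm:main}, it suffices to show that $\cU^\eps\to\cU^0$. The first term in \eqref{Ueps} does not depend on $\eps$, so we may take $h_0=0$. Lemma~\ref{lem:var} passes to the limit $\eps=0$. For $g=\chi_y^\lambda$, the function $\phi_{t,g}$ can be approximated by elements of $\C_c^\infty$ in such a way that the right-hand side of that lemma, applied to the error, tends to zero. Since the coupling is good, $\cU^\eps(t)(g)\to\cU^0(t)(g)$ in probability for each $t$.

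Lemma~\ref{lem:var} also gives
\[
\|\cU^\eps(t)(g)-\cU^\eps(t')(g)\|_2\lesssim\lambda^{-C}|t-t'|^{1/d},
\]
uniformly over $\eps\in[0,1]$ and $t,t'\le T_1$. Interpolate with \eqref{Ubound} and apply Kolmogorov's criterion to these Gaussian processes. For every $\alpha'<-\mu$, it follows that some H\"older norm of $t\mapsto\cU^\eps(t)(g)$ is $O(\lambda^{\alpha'})$ in every $L^p(\Omega)$, uniformly in $\eps$. Hence
\[
\Bigl\|\sup_{t\le T_1}\bigl|(\cU^\eps-\cU^0)(t)(\chi_y^\lambda)\bigr|\Bigr\|_p
\]
tends to zero for fixed $y$ and $\lambda$, and is bounded by a multiple of $\lambda^{\alpha'}$. For $\alpha'>\alpha$ and $p$ large, dominated convergence in \eqref{Besov} completes the proof.
\end{proof}

\end{document}
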